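\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\del}{\mathrm{d}}
\newcommand{\GG}{\mathfrak{G}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\wnorm}[1]{|\!|\!|#1|\!|\!|}

\begin{document}

\title{Parabolic Systems with Delay:\\
A Short Proof of Continuous Dependence on Parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kryspin and Mierczy\'nski proved that solutions of linear parabolic systems with delay pass from $L_p$ to $L_q$ after a waiting time, and then depend continuously on the data and the coefficients, with the zero order and delay coefficients carrying only the weak-* topology. We give a short proof of their theorem, in which the passage to the limit reduces to one energy inequality for an equation without delay. The proof also covers histories that are merely integrable in time, and it gives the optimal waiting time apart from a borderline case.
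\end{abstract}

\noindent{\small\textbf{\textit{MSC.}} 35R10, 35B30, 35B65, 35R05.}

\section{Introduction}

To associate a skew-product semiflow with a linear nonautonomous equation, one places its coefficients in a compact space on which the solutions depend continuously. For bounded measurable coefficients the weak-* topology of $L_\infty$ supplies compactness, and the difficulty is continuity. Parabolic equations without delay were treated by Mierczy\'nski and Shen \cite{MS08,MS16}, building on estimates of Daners \cite{Dan}. Kryspin and Mierczy\'nski considered a single equation with delay in \cite{KM23} and systems in \cite{KM24}. The main theorem of \cite{KM24} states that a solution with $L_p$ data eventually lies in $L_q$, and depends continuously in that norm on the data and the coefficients.

The proof in \cite{KM24}, the only one we know of, extracts a convergent subsequence of solutions and identifies its limit. For this it develops, on the whole $L_p$ scale, compactness of the evolution operators (from interior H\"older estimates), their duality theory, their continuity in operator norm with respect to the coefficients, and compactness of Duhamel integrals. Gel'fand integrals are used for $q=\infty$. We replace all of this by three observations.
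\begin{enumerate}
\item The solution is the fixed point of a uniform contraction, so it suffices to vary the coefficients while the argument of the contraction stays fixed. This removes both the delay and the coupling.
\item By density, the fixed argument and the data may be taken bounded. The forcing terms then converge weakly in $L_2$, and an energy inequality gives convergence of the solutions in $C([0,T],L_2)$.
\item H\"older's inequality transfers this convergence to other exponents. It requires only upper bounds that are uniform in the coefficients.
\end{enumerate}
We quote Lions' existence theorem, the Aubin--Lions lemma and Daners' $L_p$--$L_q$ bound for a scalar equation without delay. The first and the last are also the starting point of \cite{KM24}. Nothing proved in \cite{KM23,KM24} is used.

Sections~\ref{s:notation} and~\ref{s:assumptions} fix the notation and the hypotheses. Section~\ref{s:higher} contains the energy argument. Section~\ref{s:mild} treats existence, regularization and continuous dependence for the full system, and ends with an example concerning the waiting time.

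The general results allow rough second and first order coefficients and Dirichlet, Neumann or Robin conditions. For reaction--diffusion systems they read as follows. Here $L_p=L_p(D,\RR^n)$ and $X_{p,r}=L_p\times L_r((-1,0),L_p)$.

\begin{theorem}\label{thm:model}
Let $D\subset\RR^N$ be a bounded domain and $\lfloor N/2\rfloor+1<t_0<T$. Consider
\[
\p_tu=\Delta u+c_0(t,x)u(t,x)+c_1(t,x)u(t-1,x),\qquad 0<t\le T,\ x\in D,
\]
with Dirichlet boundary conditions. Let $c=(c_0,c_1)$ range over a norm bounded set $Y\subset L_\infty((0,T)\times D,\RR^{2n^2})$ with the weak-* topology. Let $1\le p<\infty$ and $1\le r\le\infty$. Then:
\begin{itemize}
\item each $u_0\in X_{p,r}$ determines a unique mild solution $u(\cdot;c,u_0)\in C([0,T],L_p)$;
\item $\norm{u(t;c,u_0)}_{L_q}\le C\norm{u_0}_{X_{p,r}}$ for $t\in[t_0,T]$ and $p\le q\le\infty$, with $C$ independent of $t,c,u_0,p,q,r$;
\item for $p\le q<\infty$ the mapping
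\[
Y\times X_{p,r}\ni(c,u_0)\mapsto u(\cdot;c,u_0)|_{[t_0,T]}\in C([t_0,T],L_q)
\]
is continuous.
\end{itemize}
\end{theorem}

This contains \cite[Thm.~1.1]{KM24}. The general version, \cite[Thm.~5.1]{KM24}, is covered by Theorem~\ref{thm:main}, with one necessary correction: its hypothesis $T>2$ is too weak in high dimensions. Remark~\ref{rem:T} determines exactly how large $T$ must be.

The individual devices are known. The contraction in a Bielecki norm and the gain of integrability over successive delay intervals both appear in \cite{KM24}. For the uniform contraction principle see \cite[Sect.~1.2]{He}. Evaluating a weakly convergent coefficient on the limit solution is an idea used by Ball, Marsden and Slemrod \cite{BMS} in bilinear control. The Aubin--Lions lemma is a standard route to weak continuity of control-to-state maps, see for example \cite{ABK}. Recent papers of Shikhman \cite{Sh} and Tsukamoto \cite{Ts} study a different perturbation, that of a measure-valued delay; \cite{Ts} also uses an energy estimate for the difference of solutions. Our contribution is to combine these devices so that no compactness in $L_p$ is needed.

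\section{Notation and an elementary lemma}\label{s:notation}

Fix $T>0$. We write $\norm{v}_p$ for the $L_p(D)$-norm of the Euclidean length of $v\in L_p$, and $(\cdot,\cdot)$ for the inner product of $L_2$. The conjugate exponent of $r$ is $r'$, and
\[
\sigma(p,q):=\frac N2\Bigl(\frac1p-\frac1q\Bigr).
\]
The space $X_{p,r}$ carries the sum norm and embeds continuously in $X_{p,1}$ and in $X_{1,1}$. For $p<\infty$, elements of $L_1((0,T),L_p)$ are identified with measurable functions on $(0,T)\times D$. The bounded functions form a dense subspace.

All vector integrals are Bochner integrals in $L_p$ with $p<\infty$. If $\norm{g(\zeta)}_q\le\gamma(\zeta)$ a.e.\ with $\gamma$ integrable, then $\norm{\int g}_q\le\int\gamma$. This holds for every $q\le\infty$, as one sees by testing against bounded functions.

\begin{lemma}\label{lm:interp}
Let $1\le q<\tilde q\le\infty$ and let $B$ be a ball in $L_{\tilde q}$. For $B$-valued functions of time, measurability, continuity and uniform convergence in $L_1$ imply the same properties in $L_q$.
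\end{lemma}
\begin{proof}
H\"older's inequality gives $\norm{v}_q\le\norm{v}_1^\vartheta\norm{v}_{\tilde q}^{1-\vartheta}$ for some $\vartheta\in(0,1]$. Hence the identity map of $B$ is uniformly continuous from the $L_1$-norm to the $L_q$-norm.
\end{proof}

\section{Assumptions}\label{s:assumptions}

We study, for $1\le k\le n$, $0<t\le T$ and $x\in D$, the system
\begin{equation}\label{eq:main}
\begin{aligned}
\p_tu^k={}&\sum_{i=1}^N\p_i\Bigl(\sum_{j=1}^Na^k_{ij}\p_ju^k+a^k_iu^k\Bigr)+\sum_{i=1}^Nb^k_i\p_iu^k\\
&+\sum_{l=1}^nc_0^{kl}u^l(t,x)+\sum_{l=1}^nc_1^{kl}u^l(t-1,x).
\end{aligned}
\end{equation}
All coefficients depend on $(t,x)$. On $\p D$, with outer normal $\nu$, each component satisfies one of the conditions
\begin{equation}\label{eq:bc}
u^k=0\qquad\text{or}\qquad
\sum_{i=1}^N\Bigl(\sum_{j=1}^Na^k_{ij}\p_ju^k+a^k_iu^k\Bigr)\nu_i+d_0^ku^k=0 .
\end{equation}
The second is the Robin condition, which includes the Neumann condition. For Dirichlet components $d_0^k$ is omitted. Given $u_0=(u_0^{(1)},u_0^{(2)})\in X_{p,r}$, we prescribe
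\begin{equation}\label{eq:ic}
u(0)=u_0^{(1)},\qquad u=u_0^{(2)}\ \text{ a.e.\ on }(-1,0).
\end{equation}
Another initial time is handled by a shift. The collection of all coefficients is denoted by $a$, and it ranges over a set $Y$.
\begin{description}
\item[(A1)] $D$ is a bounded domain. It is Lipschitz if a Robin condition occurs.
\item[(A2)] $Y$ is norm bounded in the corresponding product of the spaces $L_\infty((0,T)\times D)$ and $L_\infty((0,T)\times\p D)$, and $d_0^k\ge0$. We give $Y$ the weak-* topology, which is metrizable on bounded sets.
\item[(A3)] $a^k_{ij}=a^k_{ji}$ and $\sum_{i,j}a^k_{ij}\xi_i\xi_j\ge\alpha_0|\xi|^2$ a.e.\ for all $\xi\in\RR^N$, with $\alpha_0>0$ independent of $a\in Y$.
\item[(A4)] If $a_m\to a$ in $Y$, then the coefficients $a^k_{ij}$, $a^k_i$, $b^k_i$ and $d^k_0$ of $a_m$ converge a.e.\ to those of $a$.
\end{description}
These conditions are implied by (DA1)--(DA5) of \cite{KM24} and are assumed throughout. Compactness of $Y$ is not needed. We regard $c_0,c_1$ as matrices and fix $K>0$ bounding their operator norms a.e.\ for all $a\in Y$. Constants denoted by $C$ never depend on $a\in Y$.

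\section{Equations without zero order and delay terms}\label{s:higher}

\subsection{Weak solutions and the Duhamel formula}

Let $V=V^1\times\dots\times V^n$, where $V^k=W^1_{2,0}(D)$ for a Dirichlet component and $V^k=W^1_2(D)$ otherwise. By (A1) the embedding $V\subset L_2$ is compact. Define $A_a(t)\colon V\to V^*$ by
\begin{align*}
\langle A_a(t)v,z\rangle={}&\sum_k\int_D\Bigl(\sum_{i,j}a^k_{ij}\,\p_jv^k\,\p_iz^k+\sum_ia^k_iv^k\,\p_iz^k-\sum_ib^k_i\,\p_iv^k\,z^k\Bigr)\dd x\\
&+\sum_{k\ \mathrm{Robin}}\int_{\p D}d_0^kv^kz^k\dd S .
\end{align*}
By (A1)--(A3), the trace theorem and Young's inequality, there is $\lambda\ge0$ such that for all $a\in Y$ and a.e.\ $t$,
\begin{equation}\label{eq:garding}
\norm{A_a(t)}_{\mathcal L(V,V^*)}\le C,\qquad
\langle A_a(t)v,v\rangle\ge\tfrac{\alpha_0}2\norm{v}_V^2-\lambda\norm{v}_2^2 .
\end{equation}
Put $W(s,t)=\{w\in L_2((s,t),V):\dot w\in L_2((s,t),V^*)\}$. The three quoted results are the following.

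\medskip\noindent
\textbf{(L)} (Lions; see \cite[Chpt.~XVIII]{DL}.) The space $W(s,t)$ embeds in $C([s,t],L_2)$. For $w,z\in W(s,t)$ the function $(w,z)$ is absolutely continuous, with derivative $\langle\dot w,z\rangle+\langle\dot z,w\rangle$. Under \eqref{eq:garding}, for $v\in L_2$ and $f\in L_2((s,t),V^*)$ the problem
\begin{equation}\label{eq:weak}
\dot w+A_aw=f,\qquad w(s)=v
\end{equation}
has a unique solution $w\in W(s,t)$, and $\norm{w}_{W(s,t)}\le C(\norm{v}_2+\norm{f}_{L_2((s,t),V^*)})$. For $f=0$ we write $w(t)=U_a(t,s)v$.

\medskip\noindent
\textbf{(AL)} (Aubin--Lions; see \cite[Chpt.~1, Thm.~5.1]{Li}.) Since $V\subset L_2$ is compact, so is the embedding $W(0,T)\subset L_2((0,T),L_2)$.

\medskip\noindent
\textbf{(D)} (Daners \cite[Sect.~5 and Cor.~7.2]{Dan}, applied to each component.) There is $M\ge1$, depending only on $n$, $D$, $T$, $\alpha_0$ and the norm bound of $Y$, such that
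\begin{equation}\label{eq:D}
\norm{U_a(t,s)v}_q\le M(t-s)^{-\sigma(p,q)}\norm{v}_p
\end{equation}
for $0\le s<t\le T$, $1\le p\le q\le\infty$ and $v\in L_2\cap L_p$.

\medskip
By continuity $U_a(t,s)$ extends to $L_1$, and \eqref{eq:D} then holds for all $v\in L_p$. In the setting of Theorem~\ref{thm:model}, (D) is just the domination of the Dirichlet heat kernel by the Gauss kernel. Set
\[
S_a(v,f)(t):=U_a(t,0)v+\int_0^tU_a(t,\zeta)f(\zeta)\dd\zeta,\qquad 0\le t\le T.
\]

\begin{lemma}\label{lm:S}
\textup{(i)} If $v\in L_2$ and $f\in L_2((0,T),L_2)$, then $S_a(v,f)$ is the solution of \eqref{eq:weak} on $(0,T)$.

\textup{(ii)} If $1\le p<\infty$, $v\in L_p$ and $f\in L_1((0,T),L_p)$, then $S_a(v,f)$ is well defined, belongs to $C([0,T],L_p)$, and
\begin{equation}\label{eq:S}
\norm{S_a(v,f)(t)}_p\le M\Bigl(\norm{v}_p+\int_0^t\norm{f(\zeta)}_p\dd\zeta\Bigr).
\end{equation}
For bounded $v$ and $f$ this inequality also holds with $p=\infty$.
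\end{lemma}
\begin{proof}
(i) This is the usual Duhamel formula; we recall the argument. Fix $t$ and $\phi\in L_2$. By (L) with time reversed, there is $\psi\in W(0,t)$ with $\dot\psi=A_a^*\psi$ and $\psi(t)=\phi$. Every solution of \eqref{eq:weak} satisfies $\frac{\mathrm d}{\mathrm d\zeta}(w,\psi)=(f,\psi)$. The case $f=0$ shows that $(U_a(t,s)v,\phi)=(v,\psi(s))$ for all $s$ and $v$. Thus $\zeta\mapsto U_a(t,\zeta)f(\zeta)$ is weakly measurable in $L_2$, hence measurable by Pettis' theorem. Integrating over $(0,t)$ gives $(w(t),\phi)=(S_a(v,f)(t),\phi)$.

(ii) Let $v$ and $f$ be bounded. By (i) the integrand is measurable in $L_2$ and $S_a(v,f)$ is continuous in $L_2$. Both are bounded in $L_\infty$ by \eqref{eq:D}, so Lemma~\ref{lm:interp} gives measurability and continuity in $L_p$. Inequality \eqref{eq:S} follows from \eqref{eq:D} with $q=p$. The same bound extends the conclusions to general data by density.
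\end{proof}

\subsection{Continuous dependence of weak solutions}

The next proposition is the only place where compactness or (A4) is used.

\begin{proposition}\label{prop:key}
Let $a_m\to a$ in $Y$, $v\in L_2$, and $f_m\rightharpoonup f$ weakly in $L_2((0,T),L_2)$. Then $S_{a_m}(v,f_m)\to S_a(v,f)$ in $C([0,T],L_2)$.
\end{proposition}
\begin{proof}
Put $w=S_a(v,f)$ and $z_m=S_{a_m}(v,f_m)-w$. By Lemma~\ref{lm:S}(i) and (L), the sequence $(z_m)$ is bounded in $W(0,T)$, $z_m(0)=0$, and
\[
\dot z_m+A_{a_m}z_m=F_m+(f_m-f),\qquad F_m:=(A_a-A_{a_m})w .
\]
The norm of $F_m$ in $L_2((0,T),V^*)$ is at most a constant times the sum of the $L_2$-norms of
\[
(a^k_{ij}-a^k_{ij,m})\p_jw^k,\quad (a^k_i-a^k_{i,m})w^k,\quad (b^k_i-b^k_{i,m})\p_iw^k,\quad (d^k_0-d^k_{0,m})w^k,
\]
the last taken over $(0,T)\times\p D$ and the others over $(0,T)\times D$. Since $w$ is fixed, (A4) and dominated convergence give $F_m\to0$ in $L_2((0,T),V^*)$.

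Testing the equation with $z_m$ and using \eqref{eq:garding}, we get
\[
\frac{\mathrm d}{\mathrm dt}\bigl(e^{-2\lambda t}\norm{z_m}_2^2\bigr)\le2e^{-2\lambda t}\langle F_m+f_m-f,z_m\rangle .
\]
Let $\norm{z_m(\cdot)}_2$ attain its maximum at $t_m$, and put $y_m(t)=\mathbf 1_{(0,t_m)}(t)\,e^{-2\lambda t}z_m(t)$. Integration over $(0,t_m)$ yields
\begin{equation}\label{eq:energy}
\tfrac12e^{-2\lambda T}\max_{[0,T]}\norm{z_m}_2^2\le\int_0^T\langle F_m,y_m\rangle\dd t+\int_0^T(f_m-f,y_m)\dd t .
\end{equation}
The first integral tends to zero because $(y_m)$ is bounded in $L_2((0,T),V)$. By (AL), every subsequence has a further one along which $z_m$ converges in $L_2((0,T),L_2)$ and $t_m$ converges. Along it $y_m$ converges in norm in $L_2((0,T),L_2)$, while $f_m-f\rightharpoonup0$. Hence the second integral tends to zero too.
\end{proof}

\begin{remark}
Assumption (A4) is not needed for the $b_i^k$. Under weak-* convergence alone, the terms $(b^k_{i,m}-b^k_i)\p_iw^k$ tend weakly to zero in $L_2$, so they can be moved from $F_m$ to $f_m-f$.
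\end{remark}

\section{Mild solutions}\label{s:mild}

\subsection{Existence and estimates}

Let $1\le p<\infty$ and $u_0\in X_{p,1}$. For $w\in C([0,T],L_p)$ define the delayed function $w_\del\in L_1((0,T),L_p)$ by
\[
w_\del(\zeta)=u_0^{(2)}(\zeta-1)\quad\text{for }\zeta<1,\qquad w_\del(\zeta)=w(\zeta-1)\quad\text{for }\zeta\ge1 .
\]
By Lemma~\ref{lm:S}(ii), the formula
\[
\GG_{a,u_0}(w):=S_a\bigl(u_0^{(1)},\,c_0w+c_1w_\del\bigr)
\]
defines a mapping of $C([0,T],L_p)$ into itself.

\begin{definition}
A \emph{mild $L_p$-solution} of \eqref{eq:main}--\eqref{eq:ic} is a fixed point of $\GG_{a,u_0}$ in $C([0,T],L_p)$.
\end{definition}

This is the notion used in \cite{KM24}. For $p=1$ that paper asks only for a bounded continuous solution on $(0,T]$, but by Lemma~\ref{lm:S}(ii) such a solution is also continuous at $0$.

We equip $C([0,T],L_p)$ with the equivalent norm
\[
\wnorm{w}:=\max_{0\le t\le T}e^{-4MKt}\norm{w(t)}_p .
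\]

\begin{proposition}\label{prop:exist}
For $1\le p<\infty$, $a\in Y$ and $u_0\in X_{p,1}$ there is a unique mild $L_p$-solution $u=u(\cdot;a,u_0)$. It is linear in $u_0$, and
\begin{gather}
\wnorm{u-w}\le2\,\wnorm{\GG_{a,u_0}(w)-w}\quad\text{for all }w\in C([0,T],L_p),\label{eq:residual}\\
\max_{0\le t\le T}\norm{u(t)}_p\le C\norm{u_0}_{X_{p,1}} .\label{eq:apriori}
\end{gather}
\end{proposition}
\begin{proof}
Write $\GG=\GG_{a,u_0}$. Since $w_\del=z_\del$ on $(0,1)$, inequality \eqref{eq:S} gives
\[
\norm{\GG(w)(t)-\GG(z)(t)}_p\le2MK\int_0^t\norm{w(\zeta)-z(\zeta)}_p\dd\zeta\le\tfrac12e^{4MKt}\wnorm{w-z}.
\]
So $\GG$ is a contraction with constant $\frac12$ and has a unique fixed point $u$. Linearity follows from uniqueness. The bound $\wnorm{u-w}\le\frac12\wnorm{u-w}+\wnorm{\GG(w)-w}$ gives \eqref{eq:residual}. Taking $w=0$ and using \eqref{eq:S} gives \eqref{eq:apriori}.
\end{proof}

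A mild $L_p$-solution is also the mild $L_1$-solution, so the notation need not mention $p$.

\subsection{Regularization}

\begin{proposition}\label{prop:smooth}
Let $1\le p<\infty$, $p\le q\le\infty$ and $1\le r\le\infty$. Suppose that an integer $\ell\ge0$ and a time $t_0$ satisfy
\begin{equation}\label{eq:wait}
\sigma(p,q)<\ell+\frac1{r'},\qquad \ell<t_0\le T .
\end{equation}
Then there is $C=C(N,T,M,K,p,q,r,\ell,t_0)$ such that
\[
\norm{u(t;a,u_0)}_q\le C\norm{u_0}_{X_{p,r}},\qquad t\in[t_0,T],\ a\in Y,\ u_0\in X_{p,r}.
\]
\end{proposition}
\begin{proof}
Assume $\norm{u_0}_{X_{p,r}}=1$ and put $f=c_0u+c_1u_\del$. Then $u=S_a(u_0^{(1)},f)$, and $\norm{f}_{L_r((0,T),L_p)}\le C$ by \eqref{eq:apriori}. Let
\[
\kappa=\frac{\sigma(p,q)}{\ell+1/r'}\in[0,1),\qquad \epsilon=\frac{t_0-\ell}{\ell+1}>0 .
\]
For $0\le j\le\ell$ define $p_j\in[p,q]$ and $\tau_j$ by
\[
\sigma(p,p_j)=\kappa\,(j+1/r'),\qquad \tau_j=j+(j+1)\epsilon .
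\]
Thus $p_\ell=q$ and $\tau_\ell=t_0$. We show by induction on $j$ that $\norm{u(t)}_{p_j}\le C$ on $[\tau_j,T]$.

For such $t$, split the Duhamel integral at $t-\epsilon$. By \eqref{eq:D},
\[
\norm{u(t)}_{p_j}\le M\epsilon^{-\sigma(p,p_j)}\Bigl(1+\int_0^T\norm{f}_p\dd\zeta\Bigr)+\Bigl\lVert\int_{t-\epsilon}^tU_a(t,\zeta)f(\zeta)\dd\zeta\Bigr\rVert_{p_j}.
\]
Only the last term remains to be bounded.

If $j=0$, it is at most $M\int_{t-\epsilon}^t(t-\zeta)^{-\kappa/r'}\norm{f(\zeta)}_p\dd\zeta$. This is bounded by H\"older's inequality, since $s\mapsto s^{-\kappa/r'}$ belongs to $L_{r'}((0,\epsilon))$ (for $r=1$ this function equals $1$).

If $j\ge1$, every $\zeta\in(t-\epsilon,t)$ satisfies $\zeta-1\ge\tau_{j-1}$. The induction hypothesis therefore gives $\norm{f(\zeta)}_{p_{j-1}}\le C$ for a.e.\ such $\zeta$. As $\sigma(p_{j-1},p_j)=\kappa$, the last term is at most $C\int_0^\epsilon s^{-\kappa}\dd s<\infty$.
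\end{proof}

The choice $\ell=\lfloor N/2\rfloor+1$ satisfies the first inequality in \eqref{eq:wait} for all $p,q,r$. In particular, for $\lfloor N/2\rfloor+1<t_0\le t\le T$,
\begin{equation}\label{eq:ultra}
\norm{u(t;a,u_0)}_\infty\le C\norm{u_0}_{X_{1,1}} .
\end{equation}
Since $D$ has finite measure, this gives the $X_{p,r}$--$L_q$ bounds with one constant for all exponents.

\subsection{Continuous dependence}

\begin{lemma}\label{lm:G}
Let $1\le p<\infty$. For fixed $w\in C([0,T],L_p)$, the mapping $(a,u_0)\mapsto\GG_{a,u_0}(w)$ is continuous from $Y\times X_{p,1}$ to $C([0,T],L_p)$.
\end{lemma}
\begin{proof}
By \eqref{eq:S}, the linear operators
\[
\Lambda_a\colon L_p\times L_1((0,T),L_p)^2\to C([0,T],L_p),\qquad \Lambda_a(v,g,h)=S_a(v,c_0g+c_1h),
\]
are bounded uniformly in $a$. Moreover $\GG_{a,u_0}(w)=\Lambda_a(u_0^{(1)},w,w_\del)$, and this triple depends continuously on $u_0$. It therefore suffices to prove that $a_m\to a$ implies $\Lambda_{a_m}(v,g,h)\to\Lambda_a(v,g,h)$ for a dense set of triples.

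Take $v$, $g$ and $h$ bounded. Weak-* convergence of the coefficients gives
\[
c_{0,m}g+c_{1,m}h\rightharpoonup c_0g+c_1h\quad\text{in }L_2((0,T),L_2).
\]
By Proposition~\ref{prop:key}, $\Lambda_{a_m}(v,g,h)\to\Lambda_a(v,g,h)$ in $C([0,T],L_2)$. By \eqref{eq:S}, all these functions take values in one ball of $L_\infty$. Lemma~\ref{lm:interp} gives convergence in $C([0,T],L_p)$.
\end{proof}

\begin{theorem}\label{thm:main}
Assume \textup{(A1)--(A4)}, and let $1\le p\le q<\infty$ and $1\le r\le\infty$.
\begin{enumerate}
\item[\textup{(i)}] The mapping $Y\times X_{p,r}\ni(a,u_0)\mapsto u(\cdot;a,u_0)\in C([0,T],L_p)$ is continuous.
\item[\textup{(ii)}] If \eqref{eq:wait} holds, then the mapping
\[
Y\times X_{p,r}\ni(a,u_0)\mapsto u(\cdot;a,u_0)|_{[t_0,T]}\in C([t_0,T],L_q)
\]
is well defined and continuous. In particular, this is so for all $p,q,r$ whenever $\lfloor N/2\rfloor+1<t_0\le T$.
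\end{enumerate}
\end{theorem}
\begin{proof}
Let $(a_m,u_{0,m})\to(a,u_0)$ in $Y\times X_{p,r}$, hence in $Y\times X_{p,1}$. Denote the corresponding solutions by $u_m$ and $u$. Apply \eqref{eq:residual} to $u_m$ with $w=u$, and then Lemma~\ref{lm:G}:
\[
\wnorm{u_m-u}\le2\,\wnorm{\GG_{a_m,u_{0,m}}(u)-\GG_{a,u_0}(u)}\to0 .
\]
This proves (i). For (ii), choose $\tilde q>q$ for which \eqref{eq:wait} still holds. By Proposition~\ref{prop:smooth}, the restrictions of $u_m$ and $u$ to $[t_0,T]$ take values in one ball of $L_{\tilde q}$. Now (i) and Lemma~\ref{lm:interp} show that they belong to $C([t_0,T],L_q)$ and converge there.
\end{proof}

In the setting of Theorem~\ref{thm:model} the higher order coefficients are fixed, so (A1)--(A4) hold. Its three assertions follow from Proposition~\ref{prop:exist}, estimate \eqref{eq:ultra} and Theorem~\ref{thm:main}(ii).

Theorem~\ref{thm:main}(ii) with $\ell=0$ is the short-time continuity result of \cite{KM24}. For $r>1$, the waiting time $t_0=\lceil Nr'\rceil$ of that paper is admissible with $\ell=t_0-1$, because then $\ell+1/r'\ge N$.

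\subsection{Optimality of the waiting time}

The following example plays no part in the proofs above.

\begin{proposition}\label{prop:sharp}
Consider the scalar equation $\p_tu=\Delta u+u(t-1)$ with Dirichlet boundary conditions. Let $1\le p<q\le\infty$, $1\le r\le\infty$, and let $\ell\ge0$ be an integer with $\sigma(p,q)>\ell+1/r'$. Then for each $t\in(\ell,\ell+1]$ with $t\le T$ there is $u_0\in X_{p,r}$ such that $u(t)\notin L_q$.
\end{proposition}
\begin{proof}
We may assume $0\in D$. Let $\varphi>0$ be a first Dirichlet eigenfunction of the unit ball, with eigenvalue $\lambda_1$. For small $\rho>0$ put $\varphi_\rho(x)=\varphi(x/\rho)$, extended by zero. The Dirichlet heat semigroup of $D$ is positive and dominates that of any ball contained in $D$. Hence $e^{s\Delta}\varphi_\rho\ge e^{-\lambda_1}\varphi_\rho$ for $0\le s\le\rho^2$.

Put $\tau=t-\ell-1\in(-1,0]$ and $J_j=[\tau+j-2^{-j}\rho^2,\ \tau+j]$, where $\rho^2<\tau+1$. Take $u_0=(0,\mathbf 1_{J_0}\varphi_\rho)$. The solution is nonnegative, as are its Picard iterates starting from zero. If $s\in J_{j+1}$ and $\delta=2^{-j-1}\rho^2$, then
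\[
u(s)\ge\int_{s-\delta}^se^{(s-\zeta)\Delta}u_\del(\zeta)\dd\zeta,
\]
and $\zeta-1\in J_j$ throughout this integral. By induction, $u\ge\beta_j\rho^{2j}\varphi_\rho$ on $J_j$ for $1\le j\le\ell+1$, with $\beta_j>0$ independent of $\rho$. Since $t\in J_{\ell+1}$, there is $\beta>0$ with
\[
\frac{\norm{u(t)}_q}{\norm{u_0}_{X_{p,r}}}\ge\beta\,\frac{\rho^{2\ell+2+N/q}}{\rho^{2/r+N/p}}=\beta\rho^{2(\ell+1/r'-\sigma(p,q))}\to\infty\quad\text{as }\rho\to0 .
\]
The operator $u_0\mapsto u(t)$ is bounded from $X_{p,r}$ to $L_p$. If its range lay in $L_q$, the closed graph theorem would make it bounded into $L_q$, a contradiction.
\end{proof}

\begin{remark}\label{rem:T}
Theorem~5.1 of \cite{KM24}, as worded in the accepted version, assumes only $T>2$. It asserts continuity into $C([\widehat T,T],L_q)$ for some $\widehat T\in(2,T)$ and all $1<p\le q<\infty$. Put $\ell=\lceil T\rceil-1$.

If $N/2\le\ell+1/r'$, the assertion follows from Theorem~\ref{thm:main}(ii), with any $\widehat T\in(\ell,T)$. If $N/2>\ell+1/r'$, it fails by Proposition~\ref{prop:sharp}, applied with $t=T$, $p$ close to $1$ and $q$ large. This happens, for instance, when $T=3$ and $N\ge7$. The statement must therefore be read with $T$ sufficiently large, as in \cite[Thm.~1.1]{KM24}, and Theorem~\ref{thm:main} proves it for every $T$, $N$ and $r$ for which it is true in general.
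\end{remark}

\end{document}
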